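\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Vir}{\mathcal{V}ir}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
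\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Covariant $\phi$-coordinated quasi modules,\\[3pt]
deformed Virasoro algebras and quantum affine algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend Li's commutator formula for $G$-covariant $\phi$-coordinated quasi
modules to a criterion for relations among any number of vertex operators.
With it we attach to the deformed Virasoro algebra $\Vir_{p,q}$, for all values
of the parameters, a T-type quantum vertex algebra whose covariant modules form
a category equivalent to that of restricted $\Vir_{p,q}$-modules. We give a
basis of this algebra, and show that the Virasoro current can itself be a vertex
operator exactly when $q\in\pm p^{\Z}$. We also obtain such an equivalence for
quantum affine algebras with $q$ a complex number that is not a root of unity.
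It holds at every rational level, and at every complex level when the Cartan
part contains all $q^{h}$, $h\in\h$.
\end{abstract}

\section{Introduction}

In \cite{L1}, Li introduced $\phi$-coordinated quasi modules in order to relate
quantum affine algebras to quantum vertex algebras in the spirit of \cite{EK}.
In \cite{L2} he defined T-type quantum vertex algebras and their $G$-covariant
$\phi$-coordinated quasi modules, with $\phi(x,z)=xe^{z}$. We call these simply
\emph{covariant modules}. He proved a commutator formula for them and applied it
to the deformed Virasoro algebra $\Vir_{p,q}$ of \cite{SKAO} with $q=-1$. He also
predicted that, for complex $q$ and any level, the modules of highest weight type
for $U_q(\hat\g)$ are exactly the covariant modules for some T-type quantum
vertex algebra.

The commutator formula has since been extended to nonlocal vertex algebras and
other associates $\phi$ in \cite{JKLT1} (see also \cite{CLTW}), and to general
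relations in two variables in \cite[Section 2.1]{K2}. For quantum affine algebras
over $\C[[\hbar]]$, correspondences with $\phi$-coordinated modules were obtained
in \cite{Ko,K1,JKLT3}. For complex $q$, the closest result is due to Kong
\cite{K2}. He treats Lusztig's form at a root of unity and at integer level,
constructs a fully faithful functor into a category of covariant modules, and
determines its image. We know of no earlier result of this kind for $\Vir_{p,q}$
with $q\neq-1$.

In this paper, we extend the commutator formula to any number of variables, treat
$\Vir_{p,q}$ for all parameters, and obtain equivalences of categories for
$U_q(\hat\g)$ with $q$ not a root of unity. Li's notions of T-type quantum vertex
algebra and covariant module are used without change.

We now describe the results more precisely. Consider a linear relation among
products of $n$ vertex operators, taken in various orders and with rational
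coefficients. It has a germ at each point of $\chi(G)^n$, which is a series with
coefficients in the quantum vertex algebra. Theorem \ref{tlocal} says that the
relation holds on a covariant module if and only if all its germs act as zero.
For $n=2$ this gives the commutator formula, and for larger $n$ it covers the
Serre relations. From it we derive a general construction of T-type quantum
vertex algebras with a prescribed category of covariant modules
(Theorem \ref{tgeneral}).

For $\Vir_{p,q}$ the obstacle is that the structure function is usually an
infinite product. We prove that the current $T(x)$ can be a vertex operator on a
nonzero quasi module if and only if $q\in\pm p^{\Z}$, and in that case we obtain
an isomorphism of categories (Theorem \ref{trational}). For all $p$ and $q$, we
construct a T-type quantum vertex algebra $V_{p,q}$ and a Fock space $\F$ such
that $W\mapsto W\otimes\F$ is an equivalence from restricted
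$\Vir_{p,q}$-modules to covariant $V_{p,q}$-modules (Theorem \ref{tvir}). The
algebra $V_{p,q}$ is generated by explicit vertex operators and has a basis of
Poincar\'e--Birkhoff--Witt type (Proposition \ref{ppbw}). We also find that the
group used for $q=-1$ in \cite{L2} has to be enlarged (Remark \ref{rcorrection}).

That a Heisenberg factor makes the products of $T(x)$ rational is known
(see \cite{FHSSY,LPST}). The new point is to choose this factor so that no
unwanted covariant modules appear. The difficulty lies in the zero modes of
exponential fields, which operator product expansions do not determine; the same
difficulty appears in \cite{K2}.

For $U_q(\hat\g)$, Theorem \ref{taffine} gives an equivalence of the same form in
two cases. In the first, the level is rational, the Cartan part is generated by
the usual $k_i^{\pm1}$, and $G\cong\Z$. In the second, the level is any complex
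number and the Cartan part consists of all $k_h$ with $h\in\h$. This confirms Li's
prediction in these cases, with ``exactly'' read as an equivalence of categories.
In the second case our algebra depends on auxiliary choices. We do not settle the
case of irrational level with only the $k_i^{\pm1}$.

The paper is arranged as follows. Section 2 contains two lemmas of formal
calculus. In Section 3 we prove the criterion for relations, and in Section 4 we
give the general construction. Sections 5 and 6 treat $\Vir_{p,q}$ and
$U_q(\hat\g)$. Numbered references to \cite{L2} are to the arXiv version.

\section{Some results on formal calculus}

All vector spaces are over $\C$, and $\Gamma$ denotes a subgroup of $\C^\times$.
The elements of $\E(W)=\Hom(W,W((x)))$ are called \emph{fields}, and the elements
of $\Hom(W,W((x_1,\dots,x_n)))$ are called \emph{regular}. For
$A=\sum m_\lambda[\lambda]$ in the group ring $\Z[\C^\times]$, put
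$A(n)=\sum m_\lambda\lambda^n$. The values $A(n)$ with $n>0$ determine $A$.

Set
\[
\R_n=\C[x_1^{\pm1},\dots,x_n^{\pm1}]\big[(x_i-\mu x_j)^{-1}\mid i\ne j,\ \mu\in\Gamma\big].
\]
For $\sigma\in S_n$, let $\iota_\sigma$ denote expansion in
$\C((x_{\sigma(1)}))\cdots((x_{\sigma(n)}))$, or in the corresponding field in the
variables $z_i$. For $\lambda\in\Gamma^n$ write
$\lambda e^z=(\lambda_1e^{z_1},\dots,\lambda_ne^{z_n})$.

\begin{lem}\label{lscalar}
Let $F=(F_\sigma)_{\sigma\in S_n}$ be a family in $\R_n$. Then
$\sum_\sigma\iota_\sigma F_\sigma=0$ if and only if
$\sum_\sigma\iota_\sigma F_\sigma(\lambda e^z)=0$ for all $\lambda\in\Gamma^n$.
\end{lem}

\begin{proof}
All series in $z$ that occur have total degree bounded below. Such series form a
$\C[[z_1,\dots,z_n]]$-module. The substitution $z_i\mapsto\lambda_i(e^{z_i}-1)$
acts on it bijectively and commutes with each $\iota_\sigma$. So we may replace
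$\lambda e^z$ by $\lambda+z$. Put $\iota(F)=\sum\iota_\sigma F_\sigma$ and
$\iota^\lambda(F)=\sum\iota_\sigma F_\sigma(\lambda+z)$. We use induction on $n$,
the case $n=1$ being clear. Write $\lambda=(\lambda',\lambda_n)$.

By partial fractions, $F_\sigma$ is a Laurent polynomial in $x_n$ over $\R_{n-1}$
plus a finite sum $\sum a_{\sigma j\mu k}(x_n-\mu x_j)^{-k-1}$ with
$a_{\sigma j\mu k}\in\R_{n-1}$. Define a family $a_{j\mu k}$ in $n-1$ variables as
follows. Its component at $\tau$ is the sum of the $a_{\sigma j\mu k}$ over the
orders $\sigma$ which induce $\tau$ and in which $n$ precedes $j$. Let $F^*$ be
obtained from $F$ by moving $n$ to the last place in every order. With
$\delta_k(y,y')=(\iota_{y,y'}-\iota_{y',y})(y-y')^{-k-1}$, we have
$\iota(F)=\iota(F^*)+d$ and $\iota^\lambda(F)=\iota^\lambda(F^*)+d^\lambda$, where
\[
d=\sum_{j,\mu,k}\iota(a_{j\mu k})\,\delta_k(x_n,\mu x_j),\qquad
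d^\lambda=\sum_{j,\mu,k:\ \mu\lambda_j=\lambda_n}
\iota^{\lambda'}(a_{j\mu k})\,\delta_k(z_n,\mu z_j).
\]

Let $Q=\prod(x_n-\mu x_j)^N$, where the product is over the pairs $(j,\mu)$ that
occur and $N$ exceeds every $k$. Then $Qd=0$. Multiplication by $Q$ is injective on
series that are lower truncated in $x_n$, such as $\iota(F^*)$. Hence $\iota(F)=0$
if and only if $\iota(QF)=0$ and $d=0$. Since $Q(\lambda+z)$ is a unit times a
product of factors $z_n-\mu z_j$, the same argument shows that $\iota^\lambda(F)=0$
if and only if $\iota^\lambda(QF)=0$ and $d^\lambda=0$.

The $QF_\sigma$ are Laurent polynomials in $x_n$, and the series
$(\lambda_n+z_n)^m$, $m\in\Z$, are linearly independent. By induction,
$\iota(QF)=0$ if and only if $\iota^\lambda(QF)=0$ for all $\lambda$.

It remains to show that $d=0$ if and only if all $d^\lambda$ vanish. For a Laurent
polynomial $h(x_1,\dots,x_n)$, put
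$\rho(h)=\sum a_{j\mu k}\,\frac1{k!}(\partial_{x_n}^kh)|_{x_n=\mu x_j}$. Then
\[
\Res_{x_n}hd=\iota(\rho(h)),\qquad
\sum_{\lambda_n\in\Gamma}\Res_{z_n}h(\lambda+z)d^\lambda=\iota^{\lambda'}(\rho(h)).
\]
By induction, $d=0$ if and only if the second sum vanishes for all $h$ and
$\lambda'$. This is the case if all $d^\lambda$ vanish. Conversely, assume that it
is the case and fix $\lambda$. Let $Q_1$ be the product of the factors of $Q$ that
do not vanish at $\lambda$, and take $h=(x_n-\lambda_n)^mQ_1$ with $m\ge0$. Only
the term of index $\lambda_n$ survives in the sum. So $Q_1(\lambda+z)d^\lambda$
contains no negative powers of $z_n$. This series is killed by $Q(\lambda+z)$,
hence is zero. As $Q_1(\lambda+z)$ is a unit, $d^\lambda=0$.
\end{proof}

We turn to fields of lattice type.

\begin{de}\label{dexp}
Let $H_n$ $(n\in\Z)$ and $u$ be operators on $W$, with $u$ invertible, such that
\[
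[H_m,H_n]=mc_m\delta_{m+n,0},\qquad [H_n,u]=\delta_{n,0}c_0u
\]
for scalars $c_n=c_{-n}$ with $c_0\in\Z$. Assume that $H_0$ is semisimple with
integer eigenvalues, and that each vector is killed by all but finitely many
monomials in $H_1,H_2,\dots$. Put
\[
E_-(x)=\exp\sum_{n>0}\frac{H_{-n}}nx^n,\qquad
E_+(x)=\exp\Big(-\sum_{n>0}\frac{H_n}nx^{-n}\Big),\qquad U(x)=ux^{H_0},
\]
and $K^\pm(x)=E_-(x)^{\pm1}U(x)^{\pm1}E_+(x)^{\pm1}$. We call $K=K^+$, taken
together with $K^-$, an \emph{exponential field} with \emph{modes} $H_n$ and
\emph{zero part} $u$. A field $X$ has \emph{charge} $(c,\varepsilon)$ with respect
to $K$, where $c=(c_n)_{n\in\Z}$ is now any sequence with $c_0\in\Z$ and
$\varepsilon\in\C^\times$, if
\begin{equation}\label{echarge}
[H_n,X(x)]=c_nx^nX(x)\quad(n\in\Z),\qquad uX(x)u^{-1}=\varepsilon x^{-c_0}X(x).
\end{equation}
If $X$ is exponential, we also require that $X^-$ have charge
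$(-c,\varepsilon^{-1})$. The charge is \emph{$\Gamma$-integral} if there are
$A,\bar A\in\Z[\Gamma]$ with $c_n=A(n)$ and $c_{-n}=\bar A(n)$ for all $n>0$.
\end{de}

The charge of $K$ with respect to itself is $(c,1)$, with $c$ the sequence that
appears in $[H_m,H_n]$. For any charge put
\[
r_c(y)=\exp\Big(-\sum_{n>0}\frac{c_n}ny^n\Big),\qquad
\bar r_c(y)=\exp\Big(-\sum_{n>0}\frac{c_{-n}}ny^n\Big).
\]
For a $\Gamma$-integral charge these are rational functions whose zeros and poles
in $\C$ lie in $\Gamma$. Assume the first condition in \eqref{echarge}. Moving
$E_-$ to the left and $E_+$ to the right, and then cancelling them, we see that the
second condition is equivalent to
\begin{equation}\label{eexchange}
r_c(x_2/x_1)^{-1}K(x_1)X(x_2)
=\varepsilon\,(x_1/x_2)^{c_0}\,\bar r_c(x_1/x_2)^{-1}X(x_2)K(x_1).
\end{equation}

In a \emph{normally ordered} product of exponential fields, all $E_-$ stand on the
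left, all $E_+$ on the right, and the factors $U$ keep their given order. When the
fields have charges with respect to each other, the ordinary product equals the
normally ordered one times a product of series $r_c(x_j/x_i)^{\pm1}$, $i<j$. In
particular $\no{K^\mp(x_1)K^\pm(x_2)}=r_c(x_2/x_1)K^\mp(x_1)K^\pm(x_2)$, and
\begin{equation}\label{eH}
H(x):=\sum_{n\in\Z}H_nx^{-n}
=\Big(x_2\frac{\partial}{\partial x_2}\no{K^-(x_1)K^+(x_2)}\Big)\Big|_{x_1=x_2=x}.
\end{equation}
Thus $K^\pm$ determine the $H_n$, and then $u$. Let $K'$ be a second exponential
field. Applying \eqref{eH} to $K'$, we see that $K'$ has charge $(c,\varepsilon)$
with respect to $K$ if and only if
\begin{equation}\label{emodes}
[H_m,H'_n]=mc_m\delta_{m+n,0},\quad [H_n,u']=\delta_{n,0}c_0u',\quad
[H'_n,u]=\delta_{n,0}c_0u,\quad uu'=\varepsilon u'u.
\end{equation}

The next lemma recognizes exponential fields. It is a variant of a standard
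argument for lattice vertex algebras (cf.\ \cite{D,LL}), and a similar differential
equation is used in \cite{K2}. Write $H_-(x)=\sum_{n>0}H_{-n}x^n$ and
$H_+(x)=\sum_{n>0}H_nx^{-n}$.

\begin{lem}\label{lrecognize}
Let $H(x)=\sum H_nx^{-n}$ and $K^\pm(x)$ be fields on $W$ with
$[H_m,H_n]=mc_m\delta_{m+n,0}$ and $[H_n,K^\pm(x)]=\pm c_nx^nK^\pm(x)$, where
$c_n=c_{-n}$ and $c_0\in\Z$. Assume that both series
$r_c(x_2/x_1)K^\mp(x_1)K^\pm(x_2)$ are regular and equal $1$ at $x_1=x_2$, and that
\begin{equation}\label{eode}
x\frac{d}{dx}K^+=H_-K^++K^+(H_0+H_+),\qquad
x\frac{d}{dx}K^-=-(H_-+H_0)K^--K^-H_+.
\end{equation}
Then $K^\pm$ is an exponential field with modes $H_n$.
\end{lem}

\begin{proof}
The fields $L^\pm(x)=E_-(x)^{\mp1}K^\pm(x)$ commute with $H_n$ for $n>0$. The
products $L^\mp(x_1)L^\pm(x_2)$ are regular and equal $1$ at $x_1=x_2$. Moreover
\begin{equation}\label{eL}
x\frac d{dx}L^+(x)=(H_0-c_0+H_+(x))L^+(x).
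\end{equation}
Let $W_N$ be the common kernel of the $H_n$ with $n>N$. Then $W=\bigcup_NW_N$, and
$W_N$ is stable under $L^\pm$ and under $H_n$ for $n\ge0$. Since $L^+L^-=1$, the
space $W_N$ is spanned by the coefficients of the series $L^+(x)w$, $w\in W_N$.

Let $N\ge1$, and let $W_N'\subset W_N$ consist of the vectors killed by a power of
$H_N$. Suppose that $L^+(x)w$ is nonzero modulo $W_N'$, with lowest term $vx^m$.
The coefficient of $x^{m-N}$ in \eqref{eL} gives $H_Nv\in W_N'$, so $v\in W_N'$, a
contradiction. Hence $W_N'=W_N$.

By induction on $N$, every $H_n$ with $n>0$ is locally nilpotent on $W_N$. Indeed,
if $w\in W_N$ and $H_N^kw=0$, then $H_N^{k-1}w\in W_{N-1}$ is killed by some
$H_n^m$. So $H_N^{k-1}$ kills $H_n^mw$, and we repeat. It follows that each vector
is killed by almost all monomials in $H_1,H_2,\dots$.

We can now form the fields $U^\pm(x)=L^\pm(x)E_+(x)^{\mp1}=\sum U_m^\pm x^m$. They
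commute with $H_n$ for $n\neq0$, they are inverse to each other, and
\[
U^+_mH_0=mU^+_m,\qquad H_0U^-_m=-mU^-_m.
\]
The images of the $U_m^-$ span $W$, so $H_0$ is semisimple with integer
eigenvalues. Since $[H_0,U^\pm]=\pm c_0U^\pm$, we get $U^+(x)=ux^{H_0}$ and
$U^-(x)=x^{-H_0}u'$ for operators $u,u'$ with $[H_0,u]=c_0u$. Finally $uu'=u'u=1$.
\end{proof}

\section{Relations on covariant modules}

We use weak quantum vertex algebras $(V,Y,\one)$ as in \cite[Section 3]{L2}, with
$\D v=v_{-2}\one$. Such an algebra is of \emph{T-type} if the coefficients in its
$\cS$-locality can be taken to be rational functions of $e^{x_1-x_2}$. A
\emph{T-type quantum vertex algebra} carries in addition a unitary trigonometric
quantum Yang--Baxter operator $\cT(y):V\otimes V\to V\otimes V\otimes\C(y)$ such
that $\cS(x)=\cT(e^x)$ satisfies
\begin{gather}
\cS(x)(\one\otimes v)=\one\otimes v,\qquad
[\D\otimes1,\cS(x)]=-\frac d{dx}\cS(x),\label{eS1}\\
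\cS(x_1)(Y(x_2)\otimes1)=(Y(x_2)\otimes1)\cS^{23}(x_1)\cS^{13}(x_1+x_2),\label{eS2}\\
Y(u,x)v=e^{x\D}Y(-x)\cS(-x)(v\otimes u).\label{eS3}
\end{gather}

Let $V$ be a T-type weak quantum vertex algebra, let $G$ be a group of
automorphisms with a character $\chi$, and put $\Gamma=\chi(G)$.

\begin{de}[\cite{L2}]
A \emph{covariant $V$-module} is a space $W$ with a linear map
$Y_W(\cdot,x):V\to\E(W)$ such that $Y_W(\one,x)=1$ and
$Y_W(gv,x)=Y_W(v,\chi(g)x)$ for $g\in G$, $v\in V$, and such that the following
holds. For $u,v\in V$ there is a nonzero polynomial $h$ with all roots in $\Gamma$
for which $h(x_1/x_2)Y_W(u,x_1)Y_W(v,x_2)$ is regular, and
\begin{equation}\label{eassoc}
\big(h(x_1/x)Y_W(u,x_1)Y_W(v,x)\big)\big|_{x_1=xe^z}=h(e^z)Y_W(Y(u,z)v,x).
\end{equation}
\end{de}

Formula \eqref{eassoc} then holds for every polynomial $h$ that makes the product
regular. Taking $v=\one$ gives $Y_W(e^{z\D}u,x)=Y_W(u,xe^z)$.

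\begin{lem}\label{lnpoint}
Let $W$ be a covariant module, and let $v_1,\dots,v_n\in V$, $w\in W$,
$w^*\in W^*$ and $m\in\Z$. There is $F\in\R_n$ with the following properties. The
part of total degree $m$ of $\langle w^*,Y_W(v_1,x_1)\cdots Y_W(v_n,x_n)w\rangle$
is $\iota_{\rm id}F$. For every $g\in G^n$, the coefficient of $x^m$ in
\[
\big\langle w^*,Y_W\big(Y(g_1v_1,z_1)\cdots Y(g_nv_n,z_n)\one,x\big)w\big\rangle
\]
is $\iota_{\rm id}F(\chi(g)e^z)$.
\end{lem}

\begin{proof}
By \cite[Proposition 4.3]{L2}, two adjacent vertex operators on $W$ can be
exchanged after multiplication by a polynomial with roots in $\Gamma$. Move each
factor in turn to the right end, as in the proof of \cite[Lemma 4.21]{L2}. This
gives $P=\prod_{i<j}h(x_i/x_j)$, where $h$ has its roots in $\Gamma$, such that
$\Pi=P\,Y_W(v_1,x_1)\cdots Y_W(v_n,x_n)$ is regular. We claim that
\begin{equation}\label{enpoint}
\Pi(xe^{z_1},\dots,xe^{z_n})=P(e^z)\,Y_W\big(Y(v_1,z_1)\cdots Y(v_n,z_n)\one,x\big).
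\end{equation}
This is known for $n=1$. For $n>1$, enlarging $h$, we may assume it for
$v_2,\dots,v_n$, with polynomial $P'$. Substituting $x_j=xe^{z_j}$ for $j\geq2$ in
$\Pi$ gives
\[
\prod_{j\ge2}h(x_1e^{-z_j}/x)\;
Y_W(v_1,x_1)\,Y_W\big(P'(e^z)Y(v_2,z_2)\cdots Y(v_n,z_n)\one,x\big).
\]
Each coefficient in $z_2,\dots,z_n$ is regular. It is a finite sum of products
$Y_W(v_1,x_1)Y_W(v',x)$ multiplied by Laurent polynomials in $x_1/x$. Multiply it
by a polynomial that makes all these products regular, apply \eqref{eassoc}, and
cancel the polynomial. This proves \eqref{enpoint}.

The part of degree $m$ of $\langle w^*,\Pi w\rangle$ is a Laurent polynomial. Let
$F$ be its quotient by $P$. Then \eqref{enpoint} is the assertion for $g=1$.
Replacing each $v_i$ by $g_iv_i$ replaces $x_i$ by $\chi(g_i)x_i$ in $F$, which
gives the general case.
\end{proof}

An \emph{expression} in $n$ variables is a finite formal sum
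\begin{equation}\label{eexpr}
\bE=\sum_k\iota_{\sigma_k}(r_k)\prod_{i}{}^{\sigma_k}\,Y(v_{ki},x_i),
\end{equation}
where $v_{ki}\in V$, each $r_k\in\R_n$ is homogeneous of degree zero, and the
factors stand in the order $\sigma_k(1),\dots,\sigma_k(n)$. Let $\bE_W$ be its value
on $W$, obtained by writing $Y_W$ for $Y$. Its \emph{germ} at $g\in G^n$ is the
$V$-valued series
\[
\bE^g(z)=\sum_k\iota_{\sigma_k}\big(r_k(\chi(g)e^z)\big)
\prod_i{}^{\sigma_k}\,Y(g_iv_{ki},z_i)\,\one.
\]
Factors $Y(\one,x_i)$ may be inserted at will, and
$\delta(\mu x_2/x_1)=(\iota_{x_1,x_2}-\iota_{x_2,x_1})(1-\mu x_2/x_1)^{-1}$. So
expressions may contain such delta functions, with $\mu\in\Gamma$, and their
derivatives. The main result of this section is the following.

\begin{thm}\label{tlocal}
Let $W$ be a covariant $V$-module and let $\bE$ be an expression.
\begin{enumerate}
\item $\bE_W=0$ if and only if $Y_W(\bE^g(z),x)=0$ for all $g\in G^n$. In
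particular, an expression that vanishes on one faithful covariant module vanishes
on all covariant modules.
\item If all $\sigma_k$ are the identity and $\bE_W$ is regular, then
$\bE_W|_{x_i=\chi(g_i)xe^{z_i}}=Y_W(\bE^g(z),x)$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $w$, $w^*$ and $m$. By Lemma \ref{lnpoint} there is a family $(F_\sigma)$ in
$\R_n$ such that the part of degree $m$ of $\langle w^*,\bE_Ww\rangle$ is
$\sum\iota_\sigma F_\sigma$, while the coefficient of $x^m$ in
$\langle w^*,Y_W(\bE^g(z),x)w\rangle$ is $\sum\iota_\sigma F_\sigma(\chi(g)e^z)$.
Now (1) follows from Lemma \ref{lscalar}. In (2), only $F_{\rm id}$ occurs and it
is a Laurent polynomial, so the assertion is immediate.
\end{proof}

\begin{rem}
The proof allows the $r_k$ to have poles at $x_i=\mu x_j$ with $\mu\notin\Gamma$,
provided that these cancel on $W$ among the terms with the same order. In this
form, the case $n=2$ contains the commutator formula \cite[Theorem 4.19]{L2}.
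Indeed, the germ of $\delta(\chi(g)x_2/x_1)$ at $(g,1)$ is
$z_1^{-1}\delta(z_2/z_1)$. So the germ of that formula at $(g,1)$ is the
$\cS$-commutator formula for the pair $(gu,v)$. This holds in $V/\ker Y_W$, because
the germ of the relation in \cite[Proposition 4.3]{L2} is the corresponding
$\cS$-locality.
\end{rem}

\section{Quantum vertex algebras attached to presentations}

From now on $G=\Gamma$ and $\chi$ is the inclusion. The group $\Gamma$ acts on
fields by $R_\lambda a(x)=a(\lambda x)$. We say that fields $a,b$ are \emph{braided
by} $s_{a,b}\in\C(y)$ if
\[
A(x_1/x_2)\,a(x_1)b(x_2)=B(x_1/x_2)\,b(x_2)a(x_1),\qquad s_{a,b}=A/B,
\]
for nonzero Laurent polynomials $A,B$ whose roots in $\C^\times$ lie in $\Gamma$.
The function $s_{a,b}$ is unique when $a(x_1)b(x_2)\neq0$.

We need the following results from \cite[4.10, 4.11, 4.12 and 4.21]{L2}. Let
$\mathcal U\subset\E(W)$ be a $\Gamma$-stable set of pairwise braided fields. Under
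the operation $Y^e_\E$ defined by formula \eqref{eassoc}, it generates a T-type weak
quantum vertex algebra $\langle\mathcal U\rangle_e$. The group $\Gamma$ acts on this
algebra by automorphisms, and $W$ is a faithful covariant module. Moreover, for any
covariant module, $Y_W$ is a homomorphism for $Y^e_\E$.

\begin{de}
A \emph{presentation} $\cP$ over $\Gamma$ consists of the following data:
\begin{itemize}
\item a set $\X$ of symbols and a subset $\K\subset\X$;
\item for $K\in\K$ and $X\in\X$, a $\Gamma$-integral charge of $X$ with respect to $K$;
\item a set of relations $\bE=0$ of the form \eqref{eexpr}, in which each $Y(v,x)$ is
replaced by $1$, by some $X(\lambda x)$, or by a \emph{monomial}
$\no{K_1^{\pm}(\lambda_1x)\cdots K_r^{\pm}(\lambda_rx)}$, with $K_i\in\K$ and
$\lambda,\lambda_i\in\Gamma$.
\end{itemize}
A \emph{realization} of $\cP$ is a space with fields $X(x)$, $X\in\X$, such that the
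$K\in\K$ are exponential, the charges are the prescribed ones, and the relations
hold. We require that a nonzero realization exist. We also require that any
$X,X'\in\X\setminus\K$ be braided, in all realizations, by a fixed function
$s_{X,X'}$, with $s_{X,X'}(y)s_{X',X}(1/y)=1$.
\end{de}

By \eqref{eexchange}, an exponential field $K$ and a field $X$ of charge
$(c,\varepsilon)$ are braided by
\[
s_{K,X}(y)=\varepsilon^{-1}y^{-c_0}\,\bar r_c(y)/r_c(1/y),
\]
which depends multiplicatively on the charge. Put $s_{K^-,X}=s_{K,X}^{-1}$,
$s_{X,K}(y)=s_{K,X}(1/y)^{-1}$ and $s_{R_\lambda a,R_\mu b}(y)=s_{a,b}(\lambda y/\mu)$.
For two exponential fields these rules agree, by uniqueness. Thus $s_{a,b}$ is
defined on the set $\mathcal U$ of all $\Gamma$-translates of the $X$ and the $K^-$,
and
\begin{equation}\label{eunit}
s_{a,b}(y)s_{b,a}(1/y)=1.
\end{equation}
For a monomial $\Phi$, the function $s_{\Phi,b}$ is the product of the functions for
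its factors.

Multiplying $K^\pm$ by $h(x)^{\pm1}$, with $h\in\C((x))^\times$, adds scalars to the
$H_n$ with $n\le0$ and rescales $u$. It preserves exponential fields and all
charges. We call $\cP$ \emph{homogeneous} if the relations are also preserved by the
substitutions
\begin{equation}\label{etwist}
X(x)\longmapsto s_{X,b}(cx)^{\pm1}X(x)\qquad(X\in\X),
\end{equation}
for each $b\in\X$, each $c\in\C^\times$ and each sign. Under \eqref{etwist} a
monomial $\Phi$ is multiplied by $s_{\Phi,b}(cx)^{\pm1}$.

Let $W_0$ be the direct sum of one realization from each isomorphism class of
realizations generated by a single vector. Define
\[
V(\cP)=\langle\mathcal U\rangle_e\subset\E(W_0).
\]

\begin{thm}\label{tgeneral}
The assignment $X(x)=Y_W(X,x)$, $K^-(x)=Y_W(K^-,x)$ is an isomorphism from the
category of covariant $V(\cP)$-modules to the category of realizations of $\cP$. If
$\cP$ is homogeneous, then $V(\cP)$ is a T-type quantum vertex algebra.
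\end{thm}

\begin{proof}
Write $V=V(\cP)$.

\emph{Step 1: realizations are covariant modules.} Let $W$ be a realization, and let
$V'$ be generated by the fields $\mathcal U$ on $W_0\oplus W$. Restriction to $W_0$
maps $V'$ onto $V$. By \eqref{eH}, the subspace of $W$ generated by any one vector
is a realization, so it is isomorphic to a summand of $W_0$. Hence $V'\to V$ is also
injective, and restriction to $W$ makes $W$ a covariant $V$-module. This structure is
unique, since $\mathcal U$ generates $V$.

\emph{Step 2: covariant modules are realizations.} Let $W$ be a covariant module and
let $K\in\K$. By \eqref{eH} and Theorem \ref{tlocal}(2), the field $H(x)$ on $W_0$
belongs to $V$. On $W_0$ we have \eqref{eexchange} and
\[
[H(x_1),X(x_2)]=\sum_nc_n(x_2/x_1)^nX(x_2),\qquad
[H(x_1),H(x_2)]=\sum_nnc_n(x_2/x_1)^n,
\]
where $c$ is the charge of $X$ in the first formula and that of $K$ in the second.
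By $\Gamma$-integrality, the positive and negative halves of these sums are
expansions of elements of $\R_2$. So by Theorem \ref{tlocal}(1) all these relations
hold on $W$. They imply that
\[
r_c(x_2/x_1)K^\mp(x_1)K^\pm(x_2)\quad\text{and}\quad
H(x_1)K^\pm(x_2)\mp\sum_{n>0}c_n(x_2/x_1)^nK^\pm(x_2)
\]
are regular on $W$. For the first series, note that the two sides of
\eqref{eexchange} are truncated in opposite variables. The second series equals
$(H_-(x_1)+H_0)K^\pm(x_2)+K^\pm(x_2)H_+(x_1)$.

By Theorem \ref{tlocal}(2), the values of these series at $x_1=x_2$ are the vertex
operators of the same vectors as on $W_0$. These vectors are $\one$ for the first
series, and $\D K^++c_0K^+$ and $-\D K^-$ for the second. This gives the hypotheses
of Lemma \ref{lrecognize}. Hence $K$ is exponential on $W$, and \eqref{eexchange}
shows that the charges are the prescribed ones.

A normally ordered product is the ordinary product times a rational factor that
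depends only on the charges. By Theorem \ref{tlocal}(2), each monomial is therefore
the vertex operator of one and the same vector of $V$ on $W_0$ and on $W$. So the
relations of $\cP$ are expressions that vanish on $W_0$, and they hold on $W$ by
Theorem \ref{tlocal}(1). Steps 1 and 2 are inverse to each other, and they clearly
respect morphisms.

\emph{Step 3: the Yang--Baxter operator.} Assume that $\cP$ is homogeneous. We use
pseudo-automorphisms, as in \cite{EK,JKLT2}. For a word $a=(a_1,\dots,a_m)$ in
$\mathcal U$, put $a(z)=Y(a_1,z_1)\cdots Y(a_m,z_m)\one$. The coefficients of these
series span $V$.

Fix $b\in\mathcal U$ and a sign. By Step 1, the substitution \eqref{etwist} gives a
new covariant module structure $Y^c$ on $W_0$. For scalar series $h,h'$ and
quasi compatible fields $v,v'$, the definition of $Y_\E^e$ gives
$Y_\E^e(hv,z)(h'v')=h(xe^z)h'(x)Y_\E^e(v,z)v'$. Hence
\[
Y^c(a(z),x)=\prod_is_{a_i,b}(cxe^{z_i})^{\pm1}\,Y_{W_0}(a(z),x).
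\]
If $\sum v_k\otimes r_k(y)\in V\otimes\C(y)$ satisfies
$\sum r_k(cx)Y_{W_0}(v_k,x)=0$ for all $c$, then it is zero. To see this, clear
denominators, compare powers of $c$, and use faithfulness. It follows that
\[
\Delta_b^\pm(y)\,a(z)=\prod_is_{a_i,b}(ye^{z_i})^{\pm1}\,a(z)
\]
is a well-defined linear map $V\to V\otimes\C(y)$, and that
$Y^c(v,x)=Y_{W_0}(\Delta_b^\pm(cx)v,x)$. Since $Y^c$ is a homomorphism, the same
observation gives
\begin{equation}\label{epseudo}
\Delta_b^\pm(y)Y(u,z)v=Y(\Delta_b^\pm(ye^z)u,z)\Delta_b^\pm(y)v.
\end{equation}

For words $a$ and $b$ define
\begin{equation}\label{eT}
\cT(y)\big(a(z)\otimes b(w)\big)=\prod_{i,j}s_{a_i,b_j}(ye^{z_i-w_j})\;a(z)\otimes b(w),
\end{equation}
where the product is expanded in $\C(y)[[z,w]]$. The right side equals
\[
\Big(\prod_j\Delta^+_{b_j}(ye^{-w_j})a(z)\Big)\otimes b(w)
=a(z)\otimes\Big(\prod_i\Delta^-_{a_i}(y^{-1}e^{-z_i})b(w)\Big),
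\]
by \eqref{eunit}. So it respects all linear relations in either tensor factor, and
$\cT(y)$ is well defined. It multiplies generating series by scalar series. This
gives the Yang--Baxter equation, and unitarity follows from \eqref{eunit}. The
identities \eqref{eS1} follow from \eqref{eT} and $\D a(z)=\sum_i\partial_{z_i}a(z)$.
The identity \eqref{eS2} follows from \eqref{epseudo}.

It remains to prove \eqref{eS3}. Write $s_{a_i,b_j}=A_{ij}/B_{ij}$ as in the
definition of braiding. On $W_0$, exchange the product of the $a_i(x_i)$ with the
product of the $b_j(x_j')$. Multiply by polynomials $P,P'$ that make these two
products regular, put $x_i=xe^{z_i}$ and $x'_j=x'e^{w_j}$, and use \eqref{enpoint}.
With $\tilde a=P(e^z)a(z)$ and $\tilde b=P'(e^w)b(w)$, we find that the power series
in $z,w$
\[
Y_{W_0}(\tilde b,x')Y_{W_0}(\tilde a,x)
-\iota_{x,x'}\Big(\prod_{i,j}s_{a_i,b_j}(xe^{z_i-w_j}/x')\Big)
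Y_{W_0}(\tilde a,x)Y_{W_0}(\tilde b,x')
\]
is killed by $\prod B_{ij}(xe^{z_i-w_j}/x')$. By induction on the degree, each of its
coefficients is killed by a power of $\prod B_{ij}(x/x')$. The coefficients of the
series $\tilde a$ still span $V$. So if
$\cT(y)(v\otimes u)=\sum v_k\otimes u_k\otimes f_k(y)$, then
\[
Y_{W_0}(u,x')Y_{W_0}(v,x)-\sum_k\iota_{x,x'}\big(f_k(x/x')\big)Y_{W_0}(v_k,x)Y_{W_0}(u_k,x')
\]
is killed by a nonzero polynomial in $x/x'$. By \cite[Proposition 5.3]{L1}, such a
relation gives $\cS$-locality in $V$ with coefficients $f_k(e^{x_2-x_1})$. This is
equivalent to \eqref{eS3}, by \cite[Section 3]{L2}.
\end{proof}

In the applications we use the algebraic Stone--von Neumann theorem
(\cite[Theorem 1.7.3]{FLM}, \cite[Lemma 9.13]{Kac}) in the following form. Let $M$
carry finitely many families of Heisenberg operators, with a nondegenerate pairing in
each degree. Suppose that every vector is killed by almost all monomials in the
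annihilation operators. Let $M$ also carry finitely many commuting invertible
operators $u_a$, and commuting semisimple operators $\partial_a$ with integer
eigenvalues and $[\partial_a,u_b]=\delta_{ab}u_b$. Suppose that these commute with the
Heisenberg operators. Let $\F$ be the Fock space tensored with $\C[u_a^{\pm1}]$. Then
\begin{equation}\label{eSvN}
M=W\otimes\F,
\end{equation}
where $W$ is the common kernel of the annihilation operators and the $\partial_a$.
A map that commutes with all these operators has the form $A\otimes1$.

\section{The deformed Virasoro algebra $\Vir_{p,q}$}

Let $p,q\in\C^\times$ with $p\ne1$ and $p^n\ne-1$ for all $n$. These are the
conditions under which the formulas below make sense. Put $t=q/p$, let $\Gamma$ be
generated by $p$ and $q$, and set
\[
\xi_n=\frac{(1-q^n)(1-t^{-n})}{1+p^n},\qquad
f(y)=\exp\sum_{n>0}\frac{\xi_n}ny^n,\qquad
\zeta=-\frac{(1-q)(1-t^{-1})}{1-p}.
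\]
A \emph{restricted $\Vir_{p,q}$-module} is a space $W$ with a field
$T(x)=\sum T_nx^{-n}$ such that
\begin{equation}\label{evir}
f(x_2/x_1)T(x_1)T(x_2)-f(x_1/x_2)T(x_2)T(x_1)
=\zeta\Big(\delta\Big(\frac{px_2}{x_1}\Big)-\delta\Big(\frac{x_2}{px_1}\Big)\Big).
\end{equation}
From the definition of $f$,
\begin{equation}\label{erho}
\varrho(y):=f(y)f(py)=\frac{(1-qy)(1-y/t)}{(1-y)(1-py)},\qquad\text{and}\qquad
\varrho\Big(\frac1{py}\Big)=\varrho(y).
\end{equation}

We recall the free field module (\cite{SKAO}, \cite[Theorem 2.3]{BP}). Let
$\pi=\C[\alpha^{\pm1}][a_{-1},a_{-2},\dots]$, with $[a_n,a_{-n}]=n\xi_n$. Let
$\Lambda^\pm$ be the exponential field with modes $a_n$ for $n\neq0$, with $H_0=0$, and
with zero part $1$. Then $T(x)=\alpha\Lambda^+(x)+\alpha^{-1}\Lambda^-(x/p)$ satisfies
\eqref{evir} on $\pi$.

Now let
\[
\F=\C[b_{a,-n}\mid a=1,2,\ n>0]\otimes\C[u_1^{\pm1},u_2^{\pm1}],\qquad
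\partial_a=u_a\frac{\partial}{\partial u_a},
\]
where the only nonzero Heisenberg brackets are
\[
[b_{1,n},b_{2,-n}]=-2n(1+p^n),\qquad[b_{2,n},b_{1,-n}]=n(1+p^{-n})\qquad(n>0).
\]
The pairing is nondegenerate because $p^n\neq-1$. Let $K_a$ be the exponential field
with modes $b_{a,n}$ for $n\neq0$, with $H_0=\partial_a$, and with zero part $u_a$. Put
\[
\Phi(x)=\no{K_1^-(qx)K_1(x)K_2^-(tx)K_2(x)}.
\]
Fix square roots of $q$ and $t$. Let $Z$ be the exponential field with $H_0=0$, zero
part $q^{-\partial_1/2}t^{-\partial_2/2}$, and modes
\[
Z_n=\frac{(1-q^{-n})b_{1,n}+(1-t^{-n})b_{2,n}}{1+p^{-n}}\qquad(n\ne0).
\]
Since $(1-q^{-n})(1-t^n)=p^{-n}(1-q^n)(1-t^{-n})$, we get $[Z_n,Z_{-n}]=-n\xi_n$ for
$n>0$. Therefore
\begin{equation}\label{eZ}
Z(x_1)Z(x_2)=f(x_2/x_1)\no{Z(x_1)Z(x_2)},\qquad\no{Z(px)Z(x)}=\Phi(x).
\end{equation}
The charges of $Z$ have $c_0=0$, and for $n>0$ they are given by
\[
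\begin{array}{llll}
\text{with respect to }K_1:&c_n=-2(1-t^n),&c_{-n}=1-t^{-n},&\varepsilon=q^{1/2},\\
\text{with respect to }K_2:&c_n=p^{-n}(1-q^n),&c_{-n}=-2p^n(1-q^{-n}),&\varepsilon=t^{1/2}.
\end{array}
\]
They are $\Gamma$-integral, and so are the mutual charges of $K_1$ and $K_2$.

Let $\cP_{p,q}$ be the presentation with $\X=\{K_1,K_2,\se\}$ and $\K=\{K_1,K_2\}$ in
which the $K_a$ have their charges on $\F$, the field $\se$ has the charges of $Z$, and
the only relation is
\begin{equation}\label{eee}
[\se(x_1),\se(x_2)]=\zeta\Big(\delta\Big(\frac{px_2}{x_1}\Big)\Phi(x_2)
-\delta\Big(\frac{x_2}{px_1}\Big)\Phi(x_1)\Big).
\end{equation}
Here $s_{\se,\se}=1$. Set $V_{p,q}=V(\cP_{p,q})$.

\begin{thm}\label{tvir}
For all $p,q$ as above, $V_{p,q}$ is a T-type quantum vertex algebra. The functor
$W\mapsto W\otimes\F$, with
\[
Y_{W\otimes\F}(\se,x)=T(x)\otimes Z(x),\qquad Y_{W\otimes\F}(K_a^\pm,x)=1\otimes K_a^\pm(x),
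\]
is an equivalence from the category of restricted $\Vir_{p,q}$-modules to the category
of $\Gamma$-covariant $\phi$-coordinated quasi $V_{p,q}$-modules.
\end{thm}

\begin{proof}
Let $T$ be any field on a space $W$, and put $\se=T\otimes Z$. By \eqref{eZ}, the
difference of the two sides of \eqref{eee} is the difference of the two sides of
\eqref{evir}, tensored with $\no{Z(x_1)Z(x_2)}$. The vacuum matrix coefficient of this
last factor is $1$. So \eqref{eee} and \eqref{evir} are equivalent. In particular
$\pi\otimes\F$ is a nonzero realization.

Let $M$ be any realization. By \eqref{emodes}, the modes and zero parts of $K_1,K_2$
satisfy the same relations as on $\F$. So $M=W\otimes\F$ by \eqref{eSvN}. Write
$Z=E_-UE_+$. Since $\se$ and $Z$ have the same charges, the field
$E_-(x)^{-1}\se(x)E_+(x)^{-1}U^{-1}$ commutes with all $b_{a,n}$, $\partial_a$ and $u_a$.
It therefore equals $T(x)\otimes1$ for a field $T$ on $W$, and $\se=T\otimes Z$. Morphisms
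of realizations commute with the same operators, so they come from the spaces $W$. The
equivalence now follows from Theorem \ref{tgeneral}.

For homogeneity we need $s_{\se,b}(y)s_{\se,b}(py)=s_{\Phi,b}(y)$ for $b\in\X$. For
$b=K_a$ this follows from the second formula in \eqref{eZ}, as $\se$ has the charges of
$Z$. For $b=\se$ we have $s_{\Phi,\se}=s_{\Phi,Z}$. By \eqref{eZ}, the products
$\Phi(x_1)Z(x_2)$ and $Z(x_2)\Phi(x_1)$ equal $\no{\Phi(x_1)Z(x_2)}$ times
$\varrho(x_2/px_1)$ and $\varrho(x_1/x_2)$, respectively. These rational functions agree by
\eqref{erho}. So $s_{\Phi,\se}=1$, as required.
\end{proof}

Next we describe $V_{p,q}$ explicitly. Put $D=x\,d/dx$ and $\se^\lambda=R_\lambda\se$, and
let $H_a(x)$ be the field \eqref{eH} for $K_a$. Let $\mathcal B_1$ be the set of monomials
in commuting symbols $K_a(\lambda x)^{\pm1}$ and $D^mH_a(\lambda x)$, where $a=1,2$,
$\lambda\in\Gamma$ and $m\in\N$. Fix a total order on $\Gamma\times\N$, and let
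$\mathcal B_2$ be the set of vectors
\[
\se^{\lambda_1}_{-m_1-1}\cdots\se^{\lambda_k}_{-m_k-1}\one,\qquad k\ge0,\quad
(\lambda_1,m_1)\le\dots\le(\lambda_k,m_k).
\]
For $w\in\mathcal B_1$ and a field $v$, form $\no{wv}$ as follows. The creation operators
of $w$ and its factors $U$, in a fixed order, stand to the left of $v(x)$. All other
operators of $w$ stand to the right.

\begin{prop}\label{ppbw}
The fields $\no{wv}$ with $w\in\mathcal B_1$ and $v\in\mathcal B_2$ form a basis of
$V_{p,q}$. The module $\pi\otimes\F$ is faithful. Thus $V_{p,q}$ is isomorphic to the
algebra generated on $\pi\otimes\F$ by the $\Gamma$-translates of $K_1^\pm$, $K_2^\pm$ and
$(\alpha\Lambda^+(x)+\alpha^{-1}\Lambda^-(x/p))Z(x)$.
\end{prop}

\begin{proof}
Let $V_k$ be spanned by the coefficients of the series $a(z)$ in which at most $k$
letters are translates of $\se$. In a product of generating fields on $W_0$, move the
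factors $E_-$ and $U$ of the exponential letters to the left, and their factors $E_+$ to
the right. This produces a nonzero rational factor. By Lemma \ref{lnpoint}, $a(z)$ is
therefore an invertible scalar series times $\no{\prod K^\pm(\lambda_ixe^{z_i})\,v(z)}$,
where $v(z)$ is the series of the subword of letters $\se^\lambda$. Expanding in the $z_i$,
we see that $V_k$ is the span of the $\no{wv}$ with $w\in\mathcal B_1$ and $v$ a coefficient
of a word of length at most $k$ in the $\se^\lambda$.

By \eqref{eee} and \cite[Proposition 4.14]{L2}, the $\se^\lambda$ are mutually local in
$V_{p,q}$, and their components commute up to components of translates of $\Phi$. Also
$\se^\lambda_m\one=0$ for $m\geq0$. So a coefficient $v$ of a word of length $k$ is congruent
modulo $V_{k-2}$ to zero or to an element of $\mathcal B_2$. The description of $V_{k-2}$
shows that it is stable under $v\mapsto\no{wv}$. By induction on $k$, the given fields span
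$V_{p,q}$.

Suppose that a nontrivial linear combination of them vanishes on $\pi\otimes\F$. Let $k$ be
the largest length that occurs. Take the coefficient of $\alpha^k$ and apply it to
$1\otimes1$. The contractions of $\Lambda^+$ and of $Z$ cancel, so an element of
$\mathcal B_2$ of length $k$ contributes $\prod_iD^{m_i}y_0(\lambda_ix)/m_i!$, where $y_0$ is
the factor $E_-$ of $\Lambda^+Z$. Let $y_a$ be the factor $E_-$ of $K_a$. Up to a nonzero
scalar and a monomial in $x,u_1,u_2$, the element $w$ contributes the corresponding monomial
in $y_a(\lambda x)^{\pm1}$ and $D^{m+1}\log y_a(\lambda x)$.

The series $y_0,y_1,y_2$ have constant term $1$, and their other coefficients are
algebraically independent. So they can be specialized to polynomials with arbitrary jets at
finitely many points $\lambda x_0$. Hence the monomials just obtained are linearly
independent over $\C[x^{\pm1},u_1^{\pm1},u_2^{\pm1}]$. This contradiction proves both linear
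independence and faithfulness.
\end{proof}

We now determine when the factor $\F$ can be omitted, with $T(x)$ itself as a vertex operator.

\begin{thm}\label{trational}
\begin{enumerate}
\item If $q\in\pm p^\Z$, there is a T-type quantum vertex algebra $V$, generated by the
$\Gamma$-translates of one vector $T$, such that $T(x)=Y_W(T,x)$ defines an isomorphism
between the categories of covariant $V$-modules and of restricted $\Vir_{p,q}$-modules.
\item If $q\notin\pm p^\Z$ and $W$ is a nonzero restricted module, then
$h(x_1,x_2)T(x_1)T(x_2)$ is not regular for any nonzero $h\in\C[[x_1,x_2]]$. So $T(x)$ is
not a vertex operator of any $\phi$-coordinated quasi module structure on $W$.
\end{enumerate}
\end{thm}

\begin{proof}
The series $f$ is rational if and only if $\xi_n=A(n)$ $(n>0)$ for some $A\in\Z[\C^\times]$.
This means that $1+[p]$ divides $(1-[q])(1-[p/q])$, which is congruent to $[q^{-1}]-[q]$
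modulo $1+[p]$. The quotient $\Z[\C^\times]/(1+[p])$ is a direct sum over the cosets of
$p^\Z$. Each summand is $\Z$ if $p$ has infinite order and $\Z/2$ if $p$ has odd order, and
$[p]$ acts as $-1$. So $f$ is rational if and only if $q^2\in p^{2\Z}$, that is,
$q\in\pm p^\Z$. In this case $A\in\Z[\Gamma]$.

(1) Here \eqref{evir} is a presentation over $\Gamma$ with $\X=\{T\}$, $\K=\emptyset$ and
$s_{T,T}(y)=f(1/y)/f(y)$. By \eqref{erho}, $s_{T,T}(y)s_{T,T}(py)=1$, so it is homogeneous.
Apply Theorem \ref{tgeneral}.

(2) Here $\zeta\ne0$, so $T(x_1)T(x_2)$ has a nonzero matrix coefficient $\tau$. By
\eqref{evir}, $(x_1-px_2)(px_1-x_2)f(x_2/x_1)\tau$ lies in $\C((x_1,x_2))$. If $h\tau$ does
too, then $f(x_2/x_1)A=B$ for some nonzero $A,B\in\C((x_1,x_2))$. Taking a nonzero
homogeneous component shows that $f$ is rational, a contradiction.
\end{proof}

\begin{rem}\label{rcorrection}
For $q=-1$ our group is $\pm p^\Z$. Theorem 5.7 of \cite{L2} asserts that every restricted
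$\Vir_{p,-1}$-module is a covariant module for a Clifford vertex superalgebra, with group
$p^\Z$. This cannot hold for all restricted modules. By the proof of
\cite[Theorem 5.8]{L2}, on such a covariant module
\[
T(x_1)T(x_2)+T(x_2)T(x_1)=2\delta(px_2/x_1)+2\delta(x_2/px_1),
\]
so that $T_0^2=2$. But $T_0$ acts on $1\in\pi$ as $\alpha+\alpha^{-1}$. The reason is that the
polynomial used in the proof of Theorem 5.7 there has the root $-p^{s-r}\notin p^\Z$.
Theorem \ref{trational}(1) gives a statement valid for all restricted modules.
\end{rem}

\section{Quantum affine algebras}

Let $\g$ be a finite-dimensional simple Lie algebra with Cartan subalgebra $\h$, simple roots
$\alpha_i$ and symmetrized Cartan matrix $b_{ij}=d_ia_{ij}$. Define $t_i\in\h$ by
$\alpha_j(t_i)=b_{ij}$. Let $q\in\C^\times$ not be a root of unity, and fix $\log q$. For
$\ell\in\C$ put $\gamma=q^\ell$, and set
\[
\theta_{ij}(n)=q^{nb_{ij}}-q^{-nb_{ij}},\qquad
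\omega_{ij}(y)=\frac{q^{b_{ij}}y-1}{y-q^{b_{ij}}}=\omega_{ij}(1/y)^{-1}.
\]
Let $\ft$ be either $\bigoplus_i\Z t_i$ or $\h$. We use Drinfeld's presentation \cite{Dr} of
$U_q(\hat\g)$ at level $\ell$, with Cartan generators $k_h$, $h\in\ft$, and $k_i=k_{t_i}$. The
other generators are $\beta_{i,n}$ $(n\neq0)$ and the coefficients of $x_i^\pm(z)$. Put
\[
\psi_i(z)=k_i\exp\sum_{n>0}\beta_{i,n}z^{-n},\qquad
\varphi_i(z)=k_i^{-1}\exp\Big(-\sum_{n>0}\beta_{i,-n}z^n\Big).
\]
The relations are
\begin{gather}
k_0=1,\quad k_hk_{h'}=k_{h+h'},\quad[k_h,\beta_{i,n}]=0,\quad
[\beta_{i,m},\beta_{j,n}]=\delta_{m+n,0}\frac{\theta_{ij}(m)}m(\gamma^m-\gamma^{-m}),\label{eU1}\\
k_hx_j^\pm(z)k_{-h}=q^{\pm\alpha_j(h)}x_j^\pm(z),\quad
[\beta_{i,n},x_j^\pm(z)]=\pm\frac{\theta_{ij}(n)}n\gamma^{\mp|n|/2}z^nx_j^\pm(z),\label{eU2}\\
[x_i^+(z),x_j^-(w)]=\frac{\delta_{ij}}{q^{d_i}-q^{-d_i}}
\Big(\delta\Big(\frac{\gamma w}z\Big)\psi_i(\gamma^{1/2}w)
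-\delta\Big(\frac w{\gamma z}\Big)\varphi_i(\gamma^{-1/2}w)\Big),\label{eU3}\\
(z-q^{\pm b_{ij}}w)x_i^\pm(z)x_j^\pm(w)=(q^{\pm b_{ij}}z-w)x_j^\pm(w)x_i^\pm(z),\label{eU4}
\end{gather}
together with the Serre relations. Each of these says that a linear combination, with constant
coefficients, of the products in various orders of $x_j^\pm(w)$ and
$x_i^\pm(z_1),\dots,x_i^\pm(z_{1-a_{ij}})$ vanishes. A module is \emph{restricted} if the
$x_i^\pm(z)$ are fields and each vector is killed by almost all monomials in the $\beta_{i,n}$
with $n>0$. Highest weight modules are restricted, so nonzero restricted modules exist at every
level.

\begin{thm}\label{taffine}
Assume that one of the following holds:
\begin{enumerate}
\item[\rm(i)] $\ft=\bigoplus_i\Z t_i$ and $\ell\in\Q$;
\item[\rm(ii)] $\ft=\h$ and $\ell\in\C$.
\end{enumerate}
Then there are a subgroup $\Gamma\subset\C^\times$, a T-type quantum vertex algebra $V$ on which
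$\Gamma$ acts by automorphisms, and a space $\F$, such that $W\mapsto W\otimes\F$ is an
equivalence from the category of restricted $U_q(\hat\g)$-modules of level $\ell$ to the category
of $\Gamma$-covariant $\phi$-coordinated quasi $V$-modules. In case {\rm(i)}, $\Gamma$ is infinite
cyclic and $\F$ is the group algebra of the root lattice. In case {\rm(ii)}, $\F$ is the Fock space
of $\operatorname{rank}\g$ free bosons.
\end{thm}

\begin{proof}
\emph{Step 1: change of generators.} As in \cite{K1}, we absorb $\psi_i$ into $x_i^-$. Put
\[
\se_i(z)=x_i^+(z),\qquad\sff_i(z)=x_i^-(z)\psi_i(\gamma^{1/2}z)^{-1},\qquad
\Phi_i(z)=\varphi_i(\gamma^{-1/2}z)\psi_i(\gamma^{1/2}z)^{-1}.
\]
We choose below a number $\lambda$, not a root of unity, with $q^2\in\lambda^\Z$, and a group
$\Gamma$ containing $q,\gamma,\lambda$. For $n\neq0$ put
\[
a_{i,n}=\frac{n\gamma^{-|n|/2}}{\lambda^{-n}-1}\,\beta_{i,n},\qquad
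\eta_{ij}(n)=\frac{\gamma^{-|n|}\theta_{ij}(n)}{\lambda^{-n}-1}.
\]
The sequences $\eta_{ij}$ are $\Gamma$-integral. The field $\Phi_i$ is exponential, with modes
$(\lambda^{-n}-1)a_{i,n}$, with $H_0=0$, and with zero part $k_i^{-2}$. The brackets involving
$\beta$ in \eqref{eU1} and \eqref{eU2} are equivalent to
\begin{gather}
[a_{i,n},a_{j,m}]=\delta_{m+n,0}\,n\,\frac{\gamma^{-n}-\gamma^n}{\lambda^n-1}\,\eta_{ij}(n),\label{eaa}\\
[a_{i,n},\se_j(z)]=\eta_{ij}(n)z^n\se_j(z),\qquad
[a_{i,n},\sff_j(z)]=-\gamma^n\eta_{ij}(n)z^n\sff_j(z),\label{eae}
\end{gather}
and \eqref{eaa} gives
\begin{equation}\label{eaPhi}
[a_{i,n},\Phi_j(z)]=(\gamma^{-n}-\gamma^n)\eta_{ij}(n)z^n\Phi_j(z).
\end{equation}
From \eqref{eU2} we get
\[
\psi_i(\gamma^{\mp1/2}z)x_j^\pm(w)
=\iota_{z,w}\omega_{ij}(z/w)^{\pm1}\,x_j^\pm(w)\psi_i(\gamma^{\mp1/2}z).
\]
So, given \eqref{eU1} and \eqref{eU2}, relation \eqref{eU3} is equivalent to
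\begin{equation}\label{eef}
\se_i(z)\sff_j(w)-\iota_{w,z}\omega_{ij}(\gamma w/z)\,\sff_j(w)\se_i(z)
=\frac{\delta_{ij}}{q^{d_i}-q^{-d_i}}
\Big(\delta\Big(\frac{\gamma w}z\Big)-\delta\Big(\frac w{\gamma z}\Big)\Phi_i(w)\Big).
\end{equation}
Likewise,
\[
x^-_{i_1}(z_1)\cdots x^-_{i_n}(z_n)\prod_r\psi_{i_r}(\gamma^{1/2}z_r)^{-1}
=\prod_{r<s}\iota_{z_r,z_s}\omega_{i_ri_s}(z_r/z_s)^{-1}\;\sff_{i_1}(z_1)\cdots\sff_{i_n}(z_n).
\]
Thus \eqref{eU4} and the Serre relations are equivalent to relations of the form \eqref{eexpr} in
the $\se_i$ and in the $\sff_i$. In each of them, every term attaches the same field to the same
variable. We call these relations, together with \eqref{eef}, the \emph{current relations}. They give
\begin{equation}\label{ebraid}
s_{\se_i,\se_j}(y)=s_{\sff_i,\sff_j}(y)=\omega_{ij}(y)^{-1},\qquad
s_{\se_i,\sff_j}(y)=\omega_{ij}(y/\gamma),\qquad s_{\sff_i,\se_j}(y)=\omega_{ij}(\gamma y).
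\end{equation}

In each case we now define a set $\K$ of exponential fields on $W\otimes\F$, for $W$ restricted,
such that each $\Phi_i$ is a monomial in them. The presentation $\cP$ has symbols
$\X=\K\cup\{\se_i,\sff_i\}$, with the charges computed from \eqref{eU1}, \eqref{eU2} and the
operators on $\F$. Its relations are the current relations, with $\Phi_i$ written as a monomial, and
certain identities between monomials. Each such identity is imposed for both signs, that is, also
for the fields $K^-$. By \eqref{eH} it then amounts to equality of modes and of zero parts. We must
show that the charges are $\Gamma$-integral, that every realization has the form $W\otimes\F$, and
that $\cP$ is homogeneous.

\emph{Step 2: case {\rm(i)}.} Choose a positive integer $N$ with $N\ell\in\Z$. Put $\nu=q^{1/N}$,
$\Gamma=\nu^\Z$ and $\lambda=\nu^2$. Let $\F=\C[u_i^{\pm1}]$ and $\partial_i=u_i\partial/\partial u_i$.
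Let $K_i$ have modes $a_{i,n}$ for $n\neq0$, $H_0=\partial_i$, and zero part $u_i$. Let $\kappa_i$ have
all modes zero and zero part $k_i\nu^{\partial_i}$. Then
\[
\Phi_i(x)=\no{\kappa_i^-(x)\kappa_i^-(x)K_i^-(x)K_i(\lambda x)}.
\]
Take $\K=\{K_i,\kappa_i\}$ and impose $\kappa_i(\lambda x)=\kappa_i(x)$. Since $\gamma^2\in\lambda^\Z$,
formulas \eqref{eaa} and \eqref{eae} show that all charges are $\Gamma$-integral.

In any realization $M$, the imposed identity forces all modes of $\kappa_i$ to vanish, as $\lambda$ is
not a root of unity. Define $\beta_{i,n}$ from the modes of $K_i$, and put
$k_i=\kappa_i\nu^{-\partial_i}$. By \eqref{echarge} and \eqref{emodes}, the operators $k_i$,
$\beta_{i,n}$, $\se_i$, $\sff_i$ commute with all $u_j$ and $\partial_j$. So $M=W\otimes\F$ by
\eqref{eSvN}, and they act on $W$. The charges give \eqref{eU1} and \eqref{eU2} for $x_i^+=\se_i$ and
$x_i^-(z)=\sff_i(z)\psi_i(\gamma^{1/2}z)$. By Step 1, the current relations give the remaining
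relations. So $W$ is a restricted module of level $\ell$.

\emph{Step 3: case {\rm(ii)}.} Put $\lambda=q^2$ and $\Gamma=q^{\Q+\Z\ell}$. Now the brackets
\eqref{eaa} have the denominator $\lambda^n-1$. We split $a$ into two parts, so that this denominator
occurs only in the bracket between them. Let $\F$ be the Fock space for
$[B_{i,m},B_{j,n}]=m\delta_{ij}\delta_{m+n,0}$. For $n>0$ put
\[
a'_{i,n}=B_{i,n},\quad a'_{i,-n}=a_{i,-n}+B_{i,-n},\qquad
a''_{i,n}=a_{i,n}-B_{i,n},\quad a''_{i,-n}=-B_{i,-n}.
\]
Then $a'+a''=a$. All brackets between these operators in degrees $n$ and $-n$ equal
$\pm n\delta_{ij}$, except that $[a''_{i,n},a'_{j,-n}]=-n\delta_{ij}+[a_{i,n},a_{j,-n}]$ for $n>0$.

For $r\ge0$ let $\lambda_r=q^{2/(1!\,2!\cdots r!)}$, so that $\lambda_0=\lambda$. For $r\geq1$ let
$D_r=\sum_{j=0}^{r!-1}[\lambda_r]^j$. Then $[\lambda_{r-1}]-1=D_r([\lambda_r]-1)$. Hence for $m\ge0$
\[
A'_m=\frac{[\lambda]-1}{D_1D_3\cdots D_{2m-1}},\qquad
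A''_m=\frac{[\lambda]-1}{D_2D_4\cdots D_{2m}}
\]
lie in $\Z[\Gamma]$, and every product $A'_mA''_{m'}$ is divisible by $[\lambda]-1$. Moreover
$A''_m(-n)=-\mu^nA''_m(n)$ for some $\mu\in\Gamma$ depending only on $m$.

Choose an irrational number $\vartheta$, and put $t_i'=-2\vartheta t_i$ and $t_i''=-2(1-\vartheta)t_i$.
These elements are linearly independent over $\Q$. Let $\h_1$ be their $\Q$-span, and choose a
complement $\h_0$ of $\h_1$ in the $\Q$-vector space $\h$. Put $N'_m=1!\,3!\cdots(2m-1)!$ and
$N''_m=2!\,4!\cdots(2m)!$. Let $\K$ consist of the following fields, all with $H_0=0$:
\begin{itemize}
\item $K'_{i,m}$, with modes $A'_m(-n)a'_{i,n}$ and zero part $k_{t_i'/N'_m}$;
\item $K''_{i,m}$, with modes $A''_m(-n)a''_{i,n}$ and zero part $k_{t_i''/N''_m}$;
\item the constant fields $k_h$, $h\in\h_0$.
\end{itemize}
The divisibility just noted cancels the denominator in \eqref{eaa}, so all charges are
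$\Gamma$-integral. We have $\Phi_i=\no{K'_{i,0}K''_{i,0}}$. We impose the identities
$k_h(\lambda x)=k_h(x)$, $k_{h+h'}=\no{k_hk_{h'}}$ for $h,h'\in\h_0$, and
\begin{equation}\label{etower}
K'_{i,m}(x)=\no{\prod_{j=0}^{(2m+1)!-1}K'_{i,m+1}(\lambda_{2m+1}^jx)},\qquad
K''_{i,m}(x)=\no{\prod_{j=0}^{(2m+2)!-1}K''_{i,m+1}(\lambda_{2m+2}^jx)}.
\end{equation}
They all hold on $W\otimes\F$.

Let $M$ be any realization. By \eqref{etower}, the operator $H_0$ of $K'_{i,m}$ is $(2m+1)!$ times that
of $K'_{i,m+1}$. All these operators are semisimple with integer eigenvalues, so they vanish. The same
holds for the $K''_{i,m}$, and all modes of the $k_h$ vanish as in Step 2.

The zero parts commute, and by \eqref{etower} they form compatible systems of roots. Every positive
integer divides some $N'_m$ and some $N''_m$. So the zero parts define a representation $h\mapsto k_h$
of $\h_1\oplus\h_0=\h$.

The numbers $A'_m(-n)$ and $A''_m(-n)$ are nonzero for $n\neq0$. By \eqref{etower}, the remaining modes
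therefore come from single families $a'_{i,n}$ and $a''_{i,n}$. From these we recover $a_{i,n}$,
$\beta_{i,n}$ and $B_{i,n}$ by the linear formulas above. The charges show that the $B_{i,n}$ satisfy
their Heisenberg relations and commute with $k_h$, $\beta_{j,m}$, $\se_j$ and $\sff_j$. Each vector is
killed by almost all monomials in the $a'_{i,n}$ and $a''_{i,n}$ with $n>0$. The same then holds for the
$B_{i,n}$ and the $\beta_{i,n}$. So $M=W\otimes\F$ by \eqref{eSvN}, and as in Step 2, $W$ is a restricted
module of level $\ell$.

In both cases, morphisms of realizations commute with all modes and zero parts. They therefore correspond
bijectively to morphisms of the modules $W$.

\emph{Step 4: homogeneity.} The two sides of each identity between monomials have the same modes and zero
part on $W\otimes\F$. So they have the same braiding function with each $b\in\X$, and the identity is
preserved by \eqref{etwist}. The current relations other than \eqref{eef} with $i=j$ are preserved, since
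all their terms are multiplied by the same series. For the remaining relation it suffices that
\begin{equation}\label{ehom}
s_{\sff_i,b}(y)=s_{\se_i,b}(\gamma y)^{-1},\qquad
s_{\Phi_i,b}(y)=s_{\se_i,b}(y/\gamma)\,s_{\se_i,b}(\gamma y)^{-1}\qquad(b\in\X).
\end{equation}
Let $b\in\K$. By \eqref{eae} and \eqref{eaPhi}, the charge of $\sff_i(x)$ is opposite to that of
$\se_i(\gamma x)$. The charge of $\Phi_i(x)$ is the difference of those of $\se_i(x/\gamma)$ and
$\se_i(\gamma x)$. This gives \eqref{ehom} for $b\in\K$. For $b=\se_j$ or $b=\sff_j$, formula \eqref{ehom}
follows from \eqref{ebraid} and from
\[
s_{\Phi_i,\se_j}(y)=\frac{\omega_{ij}(\gamma y)}{\omega_{ij}(y/\gamma)},\qquad
s_{\Phi_i,\sff_j}(y)=\frac{\omega_{ij}(y/\gamma^2)}{\omega_{ij}(y)},
\]
which are computed from \eqref{eae} and \eqref{eexchange}. So $\cP$ is homogeneous. Theorem \ref{tgeneral},
with $V=V(\cP)$, completes the proof.
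\end{proof}

\end{document}
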